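\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\newtheorem{res}[prop]{Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Functions preserving nonnegativity of matrices:\\ order three and large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\noindent{\bf Key words.} Nonnegative inverse eigenvalue problem, entire functions, divided differences, symmetric matrices, tridiagonal matrices, copositive matrices.

\smallskip
\noindent{\bf AMS subject classification.} 15A16, 15B48, 15A29, 68Q17\par}

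\begin{abstract}
We characterize the entire functions $f$ such that $f(A)$ is entrywise nonnegative for every entrywise nonnegative matrix $A$ of order three, and we solve the same problem for symmetric matrices of order three. This extends the characterization of Bharali and Holtz for order two. We then show that these results do not extend to all orders. For symmetric matrices of order $n$, it is enough to test $f$ on tridiagonal matrices of order $2n$, but not on those of order $2n-16$. For general matrices, deciding whether a polynomial preserves nonnegativity in a given order is complete for the universal theory of the reals, and in particular coNP-hard.
\end{abstract}

\section{Motivation}

The nonnegative inverse eigenvalue problem asks which lists of $n$ complex numbers are spectra of entrywise nonnegative matrices. If a function $f$ maps the nonnegative matrices of order $n$ into themselves, then any necessary condition on such a list can also be applied to its image under $f$. This observation led Loewy and London~\cite{LL} to ask, in 1978, for a description of the polynomials with this property.

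Bharali and Holtz~\cite{BH} studied the class $\F_n$ of all entire functions that preserve nonnegativity in order $n$. They characterized $\F_2$, as well as the preservers of triangular and of circulant matrices. For symmetric matrices they characterized the even and the odd preservers, building on work of Micchelli and Willoughby~\cite{MW}. They also derived necessary conditions for general $f$ from the anti-bidiagonal matrices of~\cite{Holtz}.

Later work has concentrated on polynomials. Clark and Paparella revisited order two~\cite{CP2}, found linear inequalities for the coefficients~\cite{CP1}, and characterized the preservers of monomial matrices~\cite{CP3}. Loewy~\cite{Loewy} proved their conjecture that the classes decrease strictly with $n$. The cones of preservers of bounded degree are studied in~\cite{Loewy,BCK}. To our knowledge, no characterization has been available for any $n\ge3$, either for general or for symmetric matrices.

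We settle both problems for $n=3$. Each answer is a short list of inequalities involving at most three real parameters. One would like to have such a list for every $n$, and the second half of the paper examines this possibility. The natural extension of the symmetric criterion turns out to be false. The general problem turns out to contain the problem of deciding whether a form in many variables is nonnegative. We do not obtain an explicit characterization for any $n\ge4$.

\section{Outline}

Sections~\ref{sec_not} and~\ref{sec_prelim} collect notation and elementary facts. In Section~\ref{sec_S3} we characterize the preservers of symmetric matrices of order three (Theorem~\ref{thm_S3}). In Section~\ref{sec_F3} we characterize $\F_3$ (Theorem~\ref{thm_F3}). The main tool there is the minimum principle for harmonic functions, applied with a non-real eigenvalue as the variable.

The remaining sections concern large orders. In Section~\ref{sec_sym} we determine, up to an additive constant, how large tridiagonal test matrices must be in the symmetric problem (Theorem~\ref{thm_tri}). In Section~\ref{sec_hard} we embed cones of nonnegative forms into $\F_n$ (Theorem~\ref{thm_univ}) and determine the complexity of the Loewy--London problem (Corollary~\ref{cor_hard}). Section~\ref{sec_next} lists some open problems.

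\section{Notation}\label{sec_not}

Inequalities between matrices are entrywise, $\R_+=[0,\infty)$, and $\e_j$ is the $j$th unit vector. We write $\F_n$, $\Sy_n$ and $\T_n$ for the classes of entire functions $f$ such that $f(A)\ge0$ for all nonnegative matrices $A$ of order $n$ that are, respectively, arbitrary, symmetric, and symmetric tridiagonal. Thus $\F_n\subseteq\Sy_n\subseteq\T_n$. Padding matrices with zeros shows that each class decreases as $n$ grows.

Divided differences are denoted by $f[x_0,\dots,x_k]$. For a monic cubic $p$, we let
\[
r_p(z)=r_0+r_1z+r_2z^2
\]
be the \emph{remainder} of $f$ modulo $p$, that is, the polynomial interpolating $f$ at the zeros of $p$, counted with multiplicity. It depends continuously on $p$. We write $r$ for $r_p$ when $p$ is clear. If $p$ is the characteristic polynomial of $A$, then $f(A)=r(A)$.

A \emph{walk} of length $k$ is a sequence $\omega=(i_0,\dots,i_k)$ of indices, and its weight is $\wt(\omega)=a_{i_0i_1}\cdots a_{i_{k-1}i_k}$. Thus $(A^k)_{ij}$ is the total weight of the walks of length $k$ from $i$ to $j$. Paths and cycles have no repeated vertices, and a \emph{loop} is a cycle of length one.

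\section{Preliminaries}\label{sec_prelim}

We shall use the following consequence of the Micchelli--Willoughby theorem~\cite{MW}.

\begin{res}[\cite{BH}]\label{res_BH}
Let $g$ and $h$ be entire functions whose derivatives of orders $0,\dots,n-1$ are nonnegative on $\R_+$. Then $g(z^2)$ and $zh(z^2)$ belong to $\Sy_n$.
\end{res}

If $A$ has order three and $\{i,j,k\}=\{1,2,3\}$, direct multiplication gives
\begin{equation}\label{entries}
r(A)_{ii}=r(a_{ii})+r_2(a_{ij}a_{ji}+a_{ik}a_{ki}),\qquad
r(A)_{ij}=a_{ij}\,r'\Bigl(\frac{a_{ii}+a_{jj}}2\Bigr)+r_2a_{ik}a_{kj}.
\end{equation}
Every real monic cubic can be written as
\[
p(z)=(z-c)^3-3v^2(z-c)+{\rm const},
\]
where $c$ is the mean of its zeros $\lambda_k$ and $6v^2=\sum(\lambda_k-c)^2$. When $v^2\geq 0$ we take $v\ge0$. Then
\begin{equation}\label{factor}
p(z)-p(c-v)=(z-c+v)^2(z-c-2v),\qquad p(z)-p(c-2v)=(z-c+2v)(z-c-v)^2.
\end{equation}

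\begin{lem}\label{lem_3}
Let $A\ge0$ have order three, Perron eigenvalue $\rho$, and further eigenvalues $\lambda_2,\lambda_3$. Then $(A-\lambda_2I)(A-\lambda_3I)\ge0$. The characteristic polynomial of $A$ has $c\ge0$ and $v^2\ge0$, and
\[
a_{ii}\ge c-2v,\qquad (a_{ii}+a_{jj})/2\ge c-v\quad(i\ne j).
\]
\end{lem}

\begin{proof}
The product is the adjugate of $\rho I-A$. It is therefore the limit of the nonnegative matrices $p(s)(sI-A)^{-1}$ as $s\downarrow\rho$. Next, $3c=\tr A$ and $6v^2=\tr(A-cI)^2\ge\sum(a_{ii}-c)^2$. The three numbers $a_{ii}-c$ add up to zero, so each has modulus at most $2v$. Finally, $a_{ii}+a_{jj}=3c-a_{kk}$.
\end{proof}

For a symmetric tridiagonal matrix $J$ and $i\le j$, put $W_{ij}=W_{ji}=J_{i,i+1}\cdots J_{j-1,j}$, with $W_{ii}=1$. Let $p_{[k,l]}$ be the characteristic polynomial of the principal submatrix with indices $k,\dots,l$. We denote expectation by $\mathsf E$.

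\begin{lem}\label{lem_J}
Let $J\ge0$ be symmetric tridiagonal of order $N$, and let $i\le j$. There are real random variables $X_i,\dots,X_j$, taking finitely many values and satisfying $\E X_l^{2q}\le(J^{2q})_{ll}$ for all integers $q\geq 0$, such that
\begin{equation}\label{green}
(zI-J)^{-1}_{ij}=W_{ij}\,\frac{p_{[1,i-1]}\,p_{[j+1,N]}}{p_{[1,N]}}=W_{ij}\,\E\prod_{l=i}^j\frac1{z-X_l}.
\end{equation}
Hence $\psi(J)_{ij}=W_{ij}\,\E\psi[X_i,\dots,X_j]$ for every $\psi$ analytic near $\R$.
\end{lem}

\begin{proof}
The first equality is Cramer's rule. The quotient in it is the product of $(zI-J)^{-1}_{ii}$ and the functions $p_{[l+1,N]}/p_{[l,N]}$, $i<l\le j$. Each factor is the $(l,l)$ entry of the resolvent of a principal submatrix of $J$. Take independent variables $X_l$ distributed according to the corresponding spectral measures. The moment bounds hold because $J\geq 0$. The last assertion follows from Cauchy's formula.
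\end{proof}

\section{Preserving nonnegativity of symmetric matrices of order three}\label{sec_S3}

\begin{thm}\label{thm_S3}
We have $\Sy_3=\T_3$. An entire function $f$ belongs to this class if and only if the following three conditions hold.
\begin{itemize}
\item[\rm(S1)] $f$, $f'$ and $f''$ are nonnegative on $\R_+$.
\item[\rm(S2)] $|f(-x)-f(0)|\le f(x)-f(0)$ for all $x\ge0$.
\item[\rm(S3)] For all $x>w>y>0$, with $\kappa=(w^2-y^2)/(x^2-y^2)$,
\[
-w\Bigl(\kappa\frac{f(x)}x+(1-\kappa)\frac{f(y)}y\Bigr)\;\le\; f(-w)\;\le\;\kappa f(x)+(1-\kappa)f(y).
\]
\end{itemize}
\end{thm}

Condition (S1) is that of~\cite{MW}, and the upper bound in (S3) is equivalent to one of the necessary conditions in~\cite{BH}. We first express (S3) through remainders.

\begin{lem}\label{lem_S3}
Let $x>w>y>0$, $p=(z-x)(z+w)(z-y)$, $\tau=x-w+y$ and $\mu=xwy/\tau$. The upper bound in {\rm(S3)} is equivalent to $r_1\ge0$, and the lower bound is equivalent to $r_0+\mu r_2\ge0$.
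\end{lem}

\begin{proof}
We may replace $f$ by $r$ in (S3). The functional $\kappa f(x)+(1-\kappa)f(y)-f(-w)$ vanishes on $1$ and $z^2$ and is positive on $z$. This gives the first claim. The functional
\[
V(f)=\kappa f(x)/x+(1-\kappa)f(y)/y+f(-w)/w
\]
vanishes on $z$, $z^3$ and $p$, and is positive on $1$. Hence $V(z^2)=\mu V(1)$, and $V(r)=(r_0+\mu r_2)V(1)$.
\end{proof}

Conditions (S1) and (S2) imply
\begin{equation}\label{star}
|f(-u)-f(0)|\le u\,f[0,x]\quad(0\le u\le x),\qquad\quad f[x,\eta]\ge0\quad(x\ge0,\ \eta\ge-x).
\end{equation}
The next proposition does not assume symmetry, since we shall need it again in Section~\ref{sec_F3}.

\begin{prop}\label{prop_real}
Let $f$ satisfy {\rm(S1)--(S3)}. Let $A\ge0$ have real eigenvalues $\rho\ge\lambda_2\ge\lambda_3$ with $\lambda_2\ge0$. Then $r_2\ge0$, the off-diagonal entries of $f(A)$ are nonnegative, and $f(A)_{ii}\ge0$ whenever $a_{ii}\ge\lambda_3$.
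\end{prop}

\begin{proof}
Put $y=\lambda_2$ and $\phi=f[\rho,\cdot\,]$, so that $r_2=\phi[\lambda_3,y]$. By convexity, $\phi$ is nondecreasing on $\R_+$. If $\lambda_3<0$, then~\eqref{star} gives $f[\lambda_3,0]\le f[0,\rho]$. Thus $f[\lambda_3,0,\rho]\ge0$, that is, $\phi(\lambda_3)\le\phi(0)$. In either case $r_2\ge0$.

\emph{Case 1: $y+\lambda_3\ge0$.} Let $\ell$ be the linear interpolant of $f$ at $y$ and $\lambda_3$. Then
\[
f(A)=\ell(A)+r_2(A-yI)(A-\lambda_3I)\ge\ell(A)
\]
by Lemma~\ref{lem_3}. The slope of $\ell$ is nonnegative by~\eqref{star}. It remains to check that $\ell(\max(\lambda_3,0))\ge0$. This is clear if $\lambda_3\ge0$. If $\lambda_3=-w<0$, then~\eqref{star} with $x=y$ gives
\[
\ell(0)=\frac{yf(-w)+wf(y)}{y+w}\ge f(0)\ge0.
\]

\emph{Case 2: $\lambda_3=-w$ with $w>y$.} Since $\rho\ge w$, Lemma~\ref{lem_S3} and continuity give $r_1\ge0$. So the off-diagonal entries of $r(A)$ are nonnegative. If $y=0$, then $r_0=f(0)\ge0$ and we are done. Let $y>0$. Then also $r_0+\mu r_2\ge0$, where $\tau$ and $\mu$ are defined with $x=\rho$.

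Put $m_k=(A^k)_{ii}$. If $m_1\ge y$, then $m_2\ge m_1^2\ge y^2$, and $r(A)_{ii}\ge r(y)=f(y)\ge0$. Suppose that $\theta=m_1/y<1$. Lemma~\ref{lem_3} gives $m_2\ge yw-(w-y)m_1\ge y^2$, and hence $m_3\ge m_1m_2\ge y^2m_1$. By the Cayley--Hamilton theorem,
\[
m_3-y^2m_1=\tau\bigl(m_2-\theta y^2-(1-\theta)\mu\bigr).
\]
Therefore
\[
r(A)_{ii}=\theta\, r(y)+(1-\theta)(r_0+\mu r_2)+r_2\,\frac{m_3-y^2m_1}{\tau}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_S3}]
\emph{Necessity.} Let $f\in\T_3$, and let $P$ be the adjacency matrix of the path on three vertices. For $k=0,1,2$, the $(1,k+1)$ entry of $f(xI+\varepsilon P)$ is $\varepsilon^kf^{(k)}(x)/k!+O(\varepsilon^{k+1})$. This gives (S1). For $x>0$, the matrix $xP/\sqrt2$ has characteristic polynomial $z^3-x^2z$, with remainder
\begin{equation}\label{rem0}
r(z)=f(0)+\frac{f(x)-f(-x)}{2x}\,z+\frac{f(x)+f(-x)-2f(0)}{2x^2}\,z^2.
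\end{equation}
The $(1,2)$ and $(1,3)$ entries of its image are positive multiples of $r_1$ and $r_2$. This gives (S2). Finally, in the notation of Lemma~\ref{lem_S3}, consider
\begin{equation}\label{anti}
\begin{bmatrix}0&\alpha&0\\ \alpha&0&\beta\\0&\beta&\tau\end{bmatrix},\qquad
\alpha=\sqrt\mu,\quad\beta=\sqrt{(x+y)(x-w)(w-y)/\tau}.
\end{equation}
Up to a permutation, this is an anti-bidiagonal matrix as in~\cite{Holtz}. Its characteristic polynomial is $p$, as one sees by comparing the traces and the values at $0$ and $\tau$. The $(1,1)$ and $(1,2)$ entries of its image are $r_0+\mu r_2$ and $\alpha r_1$. This gives (S3).

\emph{Sufficiency.} Let $A\ge0$ be symmetric with eigenvalues $\rho\ge\lambda_2\ge\lambda_3$. Then $a_{ii}\ge\lambda_3$ for all $i$, so Proposition~\ref{prop_real} applies if $\lambda_2\ge0$. Suppose that $\lambda_2<0$. Take orthonormal eigenvectors $u_1\ge0$, $u_2$, $u_3$. The inequality $a_{ii}\ge0$ says that $\sum_{k\ge2}|\lambda_k|u_k(i)^2\le\rho\, u_1(i)^2$. By~\eqref{star} and the Cauchy--Schwarz inequality,
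\[
\bigl(f(A)-f(0)I\bigr)_{ij}\ge f[0,\rho]\Bigl(\rho\, u_1(i)u_1(j)-\sum_{k\ge2}|\lambda_k|\,|u_k(i)u_k(j)|\Bigr)\ge0.
\]
Thus $f\in\Sy_3$.
\end{proof}

\section{Characterization of $\F_3$}\label{sec_F3}

To pass from $\Sy_3$ to $\F_3$, we add one parameter $t$ to each of (S1) and (S2).

\begin{thm}\label{thm_F3}
An entire function $f$ belongs to $\F_3$ if and only if it satisfies {\rm(S3)} and the following two conditions.
\begin{itemize}
\item[\rm(F1)] If $p=(z-a)(z-b)^2-t$ with $a,b,t\ge0$, then $r_p(a)\ge0$, $r_p'(b)\ge0$ and $r_p''\ge0$.
\item[\rm(F2)] If $p=z^3-sz-t$ with $s,t\ge0$, then the coefficients of $r_p$ are nonnegative.
\end{itemize}
Equivalently, $f\in\F_3$ if and only if $f(A)\ge0$ for all nonnegative matrices of the forms
\begin{equation}\label{tests}
\begin{bmatrix}a&1&0\\0&b&1\\t&0&b\end{bmatrix},\qquad
\begin{bmatrix}0&1&0\\0&0&1\\t&s&0\end{bmatrix},\qquad
\begin{bmatrix}0&\alpha&0\\ \alpha&0&\beta\\0&\beta&\tau\end{bmatrix}.
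\end{equation}
\end{thm}

Cyclic matrices like the first one also serve as canonical forms for phase-type distributions of order three~\cite{HT}. We shall not need that theory.

\emph{Necessity} is immediate. By~\eqref{entries}, the $(1,1)$, $(2,3)$ and $(1,3)$ entries of the image of the first matrix are $r(a)$, $r'(b)$ and $r_2$. The first row of the image of the second matrix is $(r_0,r_1,r_2)$. The third matrix was treated in~\eqref{anti}.

For the rest of this section, assume (F1), (F2) and (S3). Setting $t=0$ and using~\eqref{rem0}, we obtain (S1) and (S2). In particular, $f$ is real on $\R$.

Let $L_\psi(\eta;s,s')$ denote the value at $\eta$ of the linear interpolant of $\psi$ at $s$ and $s'$. Fix $\rho>0$, and put
\[
\phi=f[\rho,\cdot\,],\qquad\phi_a=f(\rho)+(a-\rho)\phi.
\]
For $p=(z-\rho)(z-s)(z-s')$ we have $r(z)=f(\rho)+(z-\rho)L_\phi(z;s,s')$. Hence
\begin{equation}\label{three}
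r_2=\phi[s,s'],\qquad r'(\xi)=L_\phi(2\xi-\rho;s,s'),\qquad r(a)=L_{\phi_a}(a;s,s').
\end{equation}
Moreover, by~\eqref{star},
\begin{equation}\label{pole}
\phi(2\xi-\rho)\ge0\quad(\xi\ge0),\qquad\quad\phi_a(a)=f(a)\ge0\quad(a\ge0).
\end{equation}

\subsection{Non-real eigenvalues}

\begin{lem}\label{lem_min}
Let $\psi$ be entire and real on $\R$, and let $\eta\in\R$ satisfy $\psi(\eta)\ge0$. Let $D$ be a compact subset of the closed upper half-plane. If $L_\psi(\eta;\lambda,\bar\lambda)\ge0$ at all non-real boundary points $\lambda$ of $D$, then the same holds at all non-real points of $D$.
\end{lem}

\begin{proof}
The interpolation error formula gives $L_\psi(\eta;\lambda,\bar\lambda)=\psi(\eta)-|\eta-\lambda|^2\psi[\eta,\lambda,\bar\lambda]$. Thus
\[
\frac{\im\lambda}{|\eta-\lambda|^2}\,L_\psi(\eta;\lambda,\bar\lambda)=\psi(\eta)\im\frac1{\eta-\lambda}-\im\psi[\eta,\lambda].
\]
The right-hand side is harmonic in the open upper half-plane. Its first term is nonnegative there, and its second term tends to zero at every real point. Now apply the minimum principle in the interior of $D$.
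\end{proof}

Let $\Delta$ be the closed triangle with vertices $\rho$ and $\rho e^{\pm2\pi i/3}$. The cubic $p=(z-\rho)(z-\lambda)(z-\bar\lambda)$ has
\[
3c=\rho+2\operatorname{Re}\lambda,\qquad 9v^2=(\rho-\operatorname{Re}\lambda)^2-3(\im\lambda)^2.
\]
So $\Delta$ is described by $\operatorname{Re}\lambda\le\rho$, $c\ge0$ and $v^2\ge0$. Lemma~\ref{lem_3} then gives the classical fact (see~\cite{LL}) that $\Delta$ contains the non-real eigenvalues of every nonnegative matrix of order three with Perron eigenvalue $\rho$.

\begin{prop}\label{prop_tri}
Let $\lambda\in\Delta$ and $p=(z-\rho)(z-\lambda)(z-\bar\lambda)$. Then
\begin{itemize}
\item[\rm a)] $r_2\ge0$;
\item[\rm b)] $r'(\xi)\ge0$ for all $\xi\ge\max(0,c-v)$;
\item[\rm c)] $r(a)\ge0$ for all $a\ge\max(0,c-2v)$.
\end{itemize}
\end{prop}

\begin{proof}
By continuity and symmetry, we may assume that $\im\lambda>0$. Let $\Delta^+$ be the closed upper half of $\Delta$. Its non-real boundary points satisfy $c=0$ or $v=0$. If $c=0$, then $p=z^3-3v^2z-\rho|\lambda|^2$, and (F2) applies. If $v=0$, then $p=(z-c)^3-(\rho-c)^3$, and (F1) applies with $a=b=c$. In both cases,
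\begin{equation}\label{bdry}
r,\ r'\ \text{and}\ r''\ \text{are nonnegative on}\ [c,\infty).
\end{equation}

a) By~\eqref{three}, $r_2=\im\phi(\lambda)/\im\lambda$. The harmonic function $\im\phi$ vanishes on $\R$ and is nonnegative on the rest of $\partial\Delta^+$ by~\eqref{bdry}. So it is nonnegative on $\Delta^+$.

b) Fix $\xi\ge0$ and let $D=\{\lambda\in\Delta^+:c-v\le\xi\}$. By~\eqref{three}, \eqref{pole} and Lemma~\ref{lem_min}, we need only consider non-real boundary points of $D$. If $c=0$ or $v=0$ at such a point, then $c\le\xi$, and~\eqref{bdry} applies. Otherwise $c-v=\xi$, and~\eqref{factor} gives
\[
p=(z-c-2v)(z-\xi)^2-t,\qquad t=-p(\xi)=(\rho-\xi)|\xi-\lambda|^2.
\]
Here $t\ge0$ because $\xi\le c\le\rho$. Thus $r'(\xi)\ge0$ by (F1).

c) Fix $a\ge0$ and argue in the same way with $D=\{\lambda\in\Delta^+:c-2v\le a\}$. On the curve $c-2v=a$, formula~\eqref{factor} gives $p=(z-a)(z-c-v)^2-t$ with $t=-p(a)\ge0$. Thus $r(a)\ge0$ by (F1).
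\end{proof}

If $A\ge0$ has a non-real eigenvalue, then Proposition~\ref{prop_tri} and Lemma~\ref{lem_3} show that all terms in~\eqref{entries} are nonnegative. Hence $f(A)\ge0$.

\subsection{Real eigenvalues}

Let $A\ge0$ have real eigenvalues $\rho\ge\lambda_2\ge\lambda_3$. Proposition~\ref{prop_real} leaves two situations to consider: either $\lambda_2<0$, or some diagonal entry of $A$ is smaller than $\lambda_3$. In both we have $\rho>0$, and we use the identity
\begin{equation}\label{chi}
L_\psi(\eta;s,s')=(\eta-s)(\eta-s')\,\chi[s,s'],\qquad\chi(z)=\frac{\psi(z)}{\eta-z}.
\end{equation}
It shows that $L_\psi(\eta;s,s')$ has the sign of $\chi[s,s']$ when $s$ and $s'$ are real and lie on the same side of $\eta$.

\emph{Case 1: $\lambda_2<0$.} Since $\tr A\ge0$, we have $\lambda_2\ge-\rho/2$ and $\lambda_3>-\rho$. We show that $r_0,r_1,r_2\ge0$. By~\eqref{three} and~\eqref{chi}, for $s,s'\in(-\rho,0)$ these coefficients have the sign of $\chi[s,s']$, where $\chi$ is, respectively,
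\[
\phi_0(z)/(-z),\qquad\phi(z)/(-\rho-z),\qquad\phi(z).
\]
Take $s=s'\in[-\rho/2,0)$. Then $c-v=s<0$, so all three coefficients are nonnegative by Proposition~\ref{prop_tri}. Hence each $\chi$ is nondecreasing on $[-\rho/2,0)$, and we are done if $\lambda_3\ge-\rho/2$.

Otherwise put $s^*=-\rho-\lambda_3\in(-\rho/2,\lambda_2]$. The cubic with zeros $\rho,s^*,\lambda_3$ has the form required in (F2). Therefore $\chi(\lambda_3)\le\chi(s^*)\le\chi(\lambda_2)$ for each $\chi$, as required.

\emph{Case 2: $a=a_{ii}<\lambda_3$.} We know from Proposition~\ref{prop_real} that $r_2\ge0$. By~\eqref{entries}, it suffices to show that $r(a)\ge0$. This amounts to $\chi[\lambda_3,\lambda_2]\ge0$ for $\chi(z)=\phi_a(z)/(a-z)$.

Write $\rho-a=R^2$ and $\lambda_k-a=\sigma_k^2$, where $R\ge\sigma_2\ge\sigma_3>0$. Expanding both sides verifies that
\begin{equation}\label{heron}
3\bigl(4v^2-(c-a)^2\bigr)=(R-\sigma_2-\sigma_3)(R+\sigma_2+\sigma_3)(R+\sigma_2-\sigma_3)(R-\sigma_2+\sigma_3).
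\end{equation}
Lemma~\ref{lem_3} gives $0<c-a\le2v$, and so $\sigma_2+\sigma_3\le R$.

For $s=s'\in(a,a+R^2/4]$, the cubic $(z-\rho)(z-s)^2$ has $c-2v=(4s-\rho)/3\le a$. By Proposition~\ref{prop_tri}, $\chi$ is nondecreasing on this interval. So we are done if $\sigma_2\le R/2$.

Otherwise put $s^*=a+(R-\sigma_2)^2\in[\lambda_3,a+R^2/4)$. By~\eqref{heron}, the cubic with zeros $\rho,\lambda_2,s^*$ has $c-2v=a$, and it is negative at $a$. By~\eqref{factor}, it has the form required in (F1). Therefore $\chi(\lambda_3)\le\chi(s^*)\le\chi(\lambda_2)$. This completes the proof of Theorem~\ref{thm_F3}.\qed

\medskip
\noindent{\bf Remark.} It is shown in~\cite{BH} that $\F_2=\Sy_2$. In order three the classes differ. The polynomial $z^4-z^6+z^8$ lies in $\Sy_3$ by Result~\ref{res_BH}, but its remainder modulo $z^3-t$ has constant term $-t^2$.

\section{Preserving nonnegativity of symmetric matrices of large order}\label{sec_sym}

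The conditions of~\cite{MW} and the necessary conditions for $\Sy_n$ in~\cite{BH} all come from tridiagonal matrices, up to permutation. Together with Theorem~\ref{thm_S3}, this suggests that $\Sy_n=\T_n$ for every $n$. We show that this is false, and that the order of the test matrices must essentially be doubled.

\begin{thm}\label{thm_tri}
We have $\T_{2n}\subseteq\Sy_n$ for every $n$, whereas $\T_{2n-16}\not\subseteq\Sy_n$ for every $n\ge9$. In particular, $\Sy_n\ne\T_n$ for all $n\ge16$.
\end{thm}

The inclusion is a quick consequence of Result~\ref{res_BH}. Let $f(z)=g(z^2)+zh(z^2)$ belong to $\T_{2n}$. For $k\le n$ and $x>0$, take $J$ of order $2k$ with zero diagonal and off-diagonal entries $x,\varepsilon,x,\dots,\varepsilon,x$. As $\varepsilon\downarrow0$, the characteristic polynomial tends to $(z^2-x^2)^k$. By~\eqref{green} and Cauchy's formula,
\[
\frac{f(J)_{1,2k}}{W_{1,2k}}\to\frac{h^{(k-1)}(x^2)}{(k-1)!},\qquad
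\frac{f(J)_{2,2k}}{W_{2,2k}}\to\frac{g^{(k-1)}(x^2)}{(k-1)!}.
\]
Both limits are nonnegative, and so $f\in\Sy_n$.

We now construct the counterexample. Put $K=n-7\ge2$. Let $g$ be the entire function with $g^{(K-1)}(s)=se^{-s}$ whose derivatives of orders $0,\dots,K-2$ vanish at $0$. Then $g,g',\dots,g^{(K-1)}$ are nonnegative on $\R_+$. Also, $g$ is the sum of a polynomial of degree $K-2$ and a linear function times $e^{-s}$. Write $g(s)=s^K\gamma(s)$ and $F(z)=g(z^2)$. There are constants $c_0,c_1>0$ such that
\begin{equation}\label{growth}
c_0\le(1+s)^2\gamma(s)\le c_1\quad(s\ge0),\qquad
|F^{(k)}(x)|\le c_1(1+x^{2K-1-k})\quad(x\in\R),
\end{equation}
the latter for odd $k\le2K-1$. All constants in this section depend only on $K$. Define
\[
f(z)=F(z)+\Omega\,(z+z^3+\dots+z^{2K-1})-z^{2K+1}+Cz^{2K+3}.
\]
Since $2K-2=2n-16$, the next two propositions complete the proof of Theorem~\ref{thm_tri}.

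\begin{prop}
If $C$ and $\Omega$ are large enough, then $f\in\T_{2K-2}$.
\end{prop}

\begin{proof}
Let $J\ge0$ be symmetric tridiagonal of order $N=2K-2$. Fix $i\le j$ and put
\[
d=j-i,\qquad m_k=(J^k)_{ij},\qquad S=m_1+m_3+\dots+m_{2K-1}.
\]

\emph{Step 1: an error estimate.} Let $\omega$ be a walk from $i$ to $j$ of odd length $k\le2K-1$. Let $X_0,\dots,X_k$ be random variables, each satisfying the moment bounds of Lemma~\ref{lem_J} at some vertex of $\omega$. Inserting closed walks at that vertex shows that $\wt(\omega)\,\E X_l^{2K-1-k}\le m_{2K-1}$. By~\eqref{growth} and the mean value theorem for divided differences,
\begin{equation}\label{err}
\wt(\omega)\,\bigl|\E F[X_0,\dots,X_k]\bigr|\le c_1\bigl(m_k+(k+1)m_{2K-1}\bigr)\le c_2S.
\end{equation}
If $d$ is odd, Lemma~\ref{lem_J} now gives $|F(J)_{ij}|\le c_2S$. In this case we put $H=0$.

Let $d$ be even, and put $o=(i+j)/2$. Let $J'$ be obtained from $J$ by replacing $J_{uu}$ with zero for all $u$ such that $|u-o|<K$. We make these replacements one at a time. If $G$ and $G'$ are the resolvents before and after one replacement, then $G_{ij}-G'_{ij}=J_{uu}G_{iu}G'_{uj}$. By Lemma~\ref{lem_J}, the resulting change in the $(i,j)$ entry of the image under $F$ has the form estimated in~\eqref{err}. Here $\omega$ goes straight from $i$ to $u$, takes the loop, and goes straight to $j$. Its length is $\max(d,2|u-o|)+1\le2K-1$. Put $H=F(J')_{ij}$. For either parity of $d$ we have shown that
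\begin{equation}\label{step1}
F(J)_{ij}\ge H-Nc_2S.
\end{equation}

\emph{Step 2: a lower bound for $H$.} Let $d$ be even, so that $d/2\le K-2$. Put
\[
R=K-d/2,\qquad\psi(x)=x^R/(1+x^2).
\]
We claim that
\begin{equation}\label{step2}
H\ge c_0W_{ij}\,\|\psi(J')\e_j\|^2\ge0.
\end{equation}
We may assume that $W_{ij}>0$. Since $N<2K+1$, the vertices at distance at least $K$ from $o$ all lie on one side of $o$. After reversing the order of the indices and interchanging the roles of $i$ and $j$ if necessary, we may assume that they lie to the right. Then $J'$ has zero diagonal in the positions $1,\dots,j$.

Write $p_l=p_{[1,l]}$ for $J'$. Let $i<l<j$, let $\nu$ be the spectral measure at $\e_l$ of the leading block of order $l$, and let $b=J_{l-1,l}$. The measure $\nu$ is symmetric and has second moment $b^2$. The three-term recurrence gives
\[
\frac{p_{l-2}}{p_l}=\frac1{b^2}\Bigl(\frac{zp_{l-1}}{p_l}-1\Bigr)=\int\frac1{z^2-x^2}\,\frac{x^2\,d\nu(x)}{b^2}.
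\]
By~\eqref{green}, $(zI-J')^{-1}_{ij}=W_{ij}\,(p_{i-1}/p_{j-1})\,(zI-J')^{-1}_{jj}$. Hence
\[
(zI-J')^{-1}_{ij}=W_{ij}\,\E\frac1{(z^2-Y_1)\cdots(z^2-Y_{d/2})(z-X)},
\]
where $Y_1,\dots,Y_{d/2}\ge0$ and $X$ is distributed according to the spectral measure of $J'$ at $\e_j$. Cauchy's formula yields $H=W_{ij}\,\E g[Y_1,\dots,Y_{d/2},X^2]$. Since $g^{(d/2+1)}\ge0$ on $\R_+$, this divided difference is at least
\[
g[0,\dots,0,X^2]=X^{2R}\gamma(X^2)\ge c_0\psi(X)^2.
\]
This proves~\eqref{step2}.

\emph{Step 3: the negative term.} Let $\theta\in(0,1)$ be a small constant. There are at most $3^{2K+1}$ walks $\omega$ of length $2K+1$ from $i$ to $j$ with nonzero weight. Suppose that a row visited by $\omega$ contains an entry that is at least $\theta$. Inserting the corresponding closed walk of length two gives $\wt(\omega)\le\theta^{-2}m_{2K+3}$.

Suppose now that all entries in the rows visited by $\omega$ are less than $\theta$. If $d$ is odd, then $\wt(\omega)\le W_{ij}\le S$. If $d$ is even, then $\omega$ uses a loop at some vertex $u$, and $\wt(\omega)\le W_{iu}J_{uu}W_{uj}$. This is at most $S$ if $|u-o|<K$.

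In the remaining case, the length of $\omega$ forces $u=o+K=j+R$, and $\omega$ is the unique walk that goes straight to $u$, takes the loop, and goes straight to $j$. Then $\wt(\omega)\le\theta\,W_{ij}W_{ju}^2$. By Lemma~\ref{lem_J},
\[
\psi(J')_{ju}=W_{ju}\,\E\psi[X_j,\dots,X_u],\qquad\E X_l^2\le3\theta^2.
\]
Since $\psi^{(R)}(0)=R!$ and $\psi^{(R+1)}$ is bounded on $\R$, the first expectation is $1+O(\theta)$. We fix $\theta\le c_0/4$ so small that it is at least $1/2$ for every $R\le K$. Then~\eqref{step2} gives $H\ge c_0W_{ij}W_{ju}^2/4\ge\wt(\omega)$.

Summing over all walks, we obtain
\[
m_{2K+1}\le H+3^{2K+1}\bigl(S+\theta^{-2}m_{2K+3}\bigr).
\]
Together with~\eqref{step1}, this gives $f(J)_{ij}\ge0$ whenever $C\ge3^{2K+1}\theta^{-2}$ and $\Omega\ge3^{2K+1}+Nc_2$.
\end{proof}

\begin{prop}
For any $C,\Omega>0$, the function $f$ does not belong to $\Sy_{K+7}$.
\end{prop}

\begin{proof}
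Put $\varphi(z)=\gamma(z^2)-z+Cz^3$. Let $B$ be symmetric tridiagonal of order seven, with diagonal $(0,\dots,0,\eta)$ and off-diagonal entries $(M,M,M,M,M,\eta)$, where $M,\eta>0$. Put $b=M\e_1+\eta\e_7$. Counting walks gives $b^TBb=\eta^3$ and $b^TB^3b=3\eta^5$. Moreover,
\[
b=B(\e_2-\e_4+\e_6)=B^2q,\qquad q=(3\e_1-2\e_3+\e_5)/M.
\]
By~\eqref{growth}, $b^T\gamma(B^2)b\le c_1\|(I+B^2)^{-1}B^2q\|^2\le14c_1/M^2$. Hence
\[
b^T\varphi(B)b\le14c_1/M^2-\eta^3+3C\eta^5.
\]
We choose $\eta$ small, and then $M$ large, so that this is negative.

Now take a path on new vertices $1,\dots,K$ with all edge weights $\delta^2$, and join its vertex $K$ to the vertices of $B$ with the weights $\delta b$. Let $A_\delta$ be the resulting symmetric matrix of order $K+7$. Its graph has one loop, at distance $K$ from vertex $1$, and its only other undirected cycle has length eight. So $(A_\delta^k)_{11}=0$ for all odd $k\le2K-1$. Consequently,
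\[
f(A_\delta)_{11}=y^T\varphi(A_\delta)\,y,\qquad y=A_\delta^K\e_1.
\]
The part of $y$ on the vertices of $B$ is $\delta^{2K-1}b$, and its part on the path is $O(\delta^{2K})$. As $\delta\downarrow0$, we have $A_\delta\to0\oplus B$. Hence $\delta^{2-4K}f(A_\delta)_{11}\to b^T\varphi(B)b<0$.
\end{proof}

\section{The class $\F_n$ for large values of $n$}\label{sec_hard}

We now show that $\F_n$ encodes the nonnegativity of arbitrary forms. Fix $h\ge2$ and $n\ge2$. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_\nu)$, write $|\alpha|=\sum\alpha_s$ and $\binom h\alpha=h!/\prod\alpha_s!$. Call a list $l=(l_1,\dots,l_\nu)$ of integers \emph{admissible} if
\[
\frac{hn}{h+1}<l_s\le n\quad(s=1,\dots,\nu)
\]
and the sums $\alpha\cdot l$ with $|\alpha|=h$ are distinct. Such a sum then also differs from every $\alpha'\cdot l$ with $|\alpha'|\ne h$, since the latter is either at most $(h-1)n$ or greater than $hn$.

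Admissible lists exist for all $n>(h+1)b^h$, where $b=h\nu^h+1$. Indeed, take $l_s=n-\sum_{k=1}^hs^kb^{k-1}$. A sum of $h$ of these numbers determines the first $h$ power sums of the indices involved, and hence the indices themselves.

Put $k_\alpha=n-1+\alpha\cdot l$, and let $Z$ be the set of integers in $[0,(h+2)n-1]$ that are not of the form $k_\alpha$ with $|\alpha|\le h$. To a real form $Q$ of degree $h$ we associate polynomials $f_{Q,\Omega}$ as follows:
\[
Q(\beta)=\sum_{|\alpha|=h}q_\alpha\binom h\alpha\beta^\alpha,\qquad
f_{Q,\Omega}(z)=\sum_{|\alpha|=h}q_\alpha z^{k_\alpha}+\Omega\sum_{k\in Z}z^k.
\]

\begin{thm}\label{thm_univ}
Let $l$ be admissible. If $f_{Q,\Omega}\in\F_n$ for some real $\Omega$, then $Q\ge0$ on $\R_+^\nu$. Conversely, if $Q\ge0$ on $\R_+^\nu$, then $f_{Q,\Omega}\in\F_n$ for every $\Omega\ge n^{(h+1)n}\max|q_\alpha|$.
\end{thm}

The proof bounds the weight of a walk by deleting or repeating its cycles, a device used by Loewy in~\cite{Loewy}.

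\begin{proof}
We use the standard expansion of the adjugate,
\begin{equation}\label{paths}
\det(I-tA)\sum_{k\ge0}(A^k)_{ij}t^k=\sum_P\wt(P)\,t^{|P|}\det(I-tA_{\setminus P}).
\end{equation}
Here $P$ runs over the paths from $i$ to $j$, $|P|$ is the length of $P$, and $A_{\setminus P}$ is obtained by deleting the vertices of $P$. For $i=j$ there is just the trivial path, of weight $1$. Recall also that $\det(I-tA)$ is the sum, over all families of disjoint cycles $C$, of the products $\prod(-\wt(C)t^{|C|})$.

\emph{Necessity.} Let $A$ have ones on the superdiagonal, entries $a_{n,n+1-l_s}=\beta_s\ge0$, and zeros elsewhere. Then
\[
\sum_k(A^k)_{1n}t^k=\frac{t^{n-1}}{1-\sum\beta_st^{l_s}}.
\]
Hence $f_{Q,\Omega}(A)_{1n}=Q(\beta)+O(\|\beta\|^{h+1})$ as $\beta\to0$. By homogeneity, $Q\ge0$ on $\R_+^\nu$.

\emph{Sufficiency.} Fix $i$ and $j$, and regard the entries of $A$ as indeterminates for the moment. Let $\pi$ be the total weight of the paths of length $n-1$ from $i$ to $j$. Let $\beta_s$ be the total weight of the cycles of length $l_s$. Let $\mathcal I$ be the ideal generated by the following monomials, where $P$ is a path from $i$ to $j$ and $C$ is a cycle:
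\begin{itemize}
\item $\wt(P)$, where $|P|<n-1$;
\item $\wt(P)\wt(C)$, where $|P|=n-1$ and $|C|\notin\{l_1,\dots,l_\nu\}$.
\end{itemize}
Each generator is the weight of a walk from $i$ to $j$ whose length lies in $Z$. For the second kind, note that $P$ meets $C$, and that any sum of two or more $l_s$ exceeds $n$.

Modulo $\mathcal I$, the right-hand side of~\eqref{paths} is $\pi t^{n-1}$. Since $l_s>n/2$, any two cycles with lengths in the list $l$ intersect. Thus $\pi\det(I-tA)\equiv\pi\,(1-\sum\beta_st^{l_s})$, and so
\[
\sum_k(A^k)_{ij}t^k\equiv\frac{\pi t^{n-1}}{1-\sum\beta_st^{l_s}}\pmod{\mathcal I}.
\]
By admissibility, for $|\alpha|=h$ we obtain
\begin{equation}\label{mod}
\varepsilon_\alpha:=(A^{k_\alpha})_{ij}-\pi\binom h\alpha\beta^\alpha\in\mathcal I.
\end{equation}

Now let $A\ge0$ and put $S=\sum_{k\in Z}(A^k)_{ij}$. We claim that every monomial occurring in $\varepsilon_\alpha$ has value at most $S$. Such a monomial occurs in one of the two terms of~\eqref{mod}, so it is the weight of a walk $\omega$ from $i$ to $j$ of length $k_\alpha<(h+1)n$. Since $\mathcal I$ is a monomial ideal, $\wt(\omega)$ is divisible by a generator. In the quotient, every vertex has equal in-degree and out-degree. The quotient is therefore a product of weights of cycles.

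If all these cycles have weight at most $1$, then $\wt(\omega)$ is at most the value of the generator, which is at most $S$. If one of them has weight greater than $1$, insert copies of it into $\omega$ until the length first reaches or exceeds $(h+1)n$. The new length lies in $Z$, and the weight has not decreased. This proves the claim.

We bound the sum of the moduli of the coefficients of all the $\varepsilon_\alpha$ by evaluating both terms of~\eqref{mod} at the all-ones matrix. There $(A^k)_{ij}=n^{k-1}$ for $k\ge1$, $\pi\le n^{n-1}$, and $\sum\beta_s\le\sum_{k=1}^nn^k/k\le n^n$. The sum is therefore at most $2n^{(h+1)n-1}\le n^{(h+1)n}$. Consequently,
\[
f_{Q,\Omega}(A)_{ij}=\pi\,Q(\beta)+\sum_{|\alpha|=h} q_\alpha\varepsilon_\alpha+\Omega S\ge\pi\,Q(\beta)\ge0.\qedhere
\]
\end{proof}

To draw conclusions, we recall some terminology. The class $\forall\R$ consists of the problems reducible in polynomial time to the universal theory of the reals; it contains coNP. A symmetric matrix is \emph{copositive} if its quadratic form is nonnegative on the nonnegative orthant. A \emph{spectrahedral shadow} is a linear image of the solution set of a linear matrix inequality.

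\begin{res}\label{res_hard}
{\rm a)} Deciding whether a rational symmetric matrix is copositive is coNP-hard~{\rm\cite{MK}}.

{\rm b)} Deciding whether a rational form of degree four is nonnegative everywhere is $\forall\R$-complete, even for biquadratic forms~{\rm\cite[Theorem 2.3]{BDJ}}.

{\rm c)} The cone of copositive matrices of order five is not a spectrahedral shadow~{\rm\cite{BKT}}.
\end{res}

\begin{corol}\label{cor_hard}
Given $n$ in unary and the list of coefficients of a rational polynomial $f$, it is $\forall\R$-complete to decide whether $f\in\F_n$. The problem is coNP-hard already for $\deg f<4n$. Moreover, for $n\ge34$ and $D\ge4n-1$, the cone of polynomials in $\F_n$ of degree at most $D$ is not a spectrahedral shadow.
\end{corol}

\begin{proof}
Membership in $\F_n$ is a universal sentence of polynomial length, once we introduce variables for the entries of the powers of $A$. For fixed $h$, the construction above takes polynomial time, since $n$ can be taken polynomial in $\nu$. With $h=2$, Theorem~\ref{thm_univ} and Result~\ref{res_hard}a) give coNP-hardness. A form $P$ is nonnegative everywhere if and only if $P(\beta'-\beta'')$ is nonnegative for all $\beta',\beta''\ge0$. So $h=4$ and Result~\ref{res_hard}b) give $\forall\R$-hardness.

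For $h=2$ and $n\ge34$, the list $(n,n-1,n-4,n-9,n-11)$ is admissible. By Theorem~\ref{thm_univ}, the copositive cone of order five is the projection of $\{(Q,\Omega):f_{Q,\Omega}\in\F_n\}$ onto the first component. Spectrahedral shadows are closed under linear preimages and projections, so Result~\ref{res_hard}c) applies.
\end{proof}

Thus, unless ${\rm P}={\rm NP}$, no characterization of $\F_n$ for all $n$ can be checked in polynomial time, even for polynomials. This may be compared with the NP-hardness of the real nonnegative inverse eigenvalue problem~\cite{BC}.

\section{Open problems and further ideas}\label{sec_next}

Corollary~\ref{cor_hard} does not rule out a usable description of $\F_4$. Lemma~\ref{lem_min} still applies to a pair of conjugate eigenvalues in order four. The difficulty is to identify the boundary matrices that should replace~\eqref{tests}.

The equality $\Sy_n=\T_n$ holds for $n\le3$ and fails for $n\ge16$. We do not know what happens for $4\le n\le15$, and we have made no attempt to optimize the constant in Theorem~\ref{thm_tri}.

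Finally, the proof of Theorem~\ref{thm_univ} depends on long directed cycles, and so it says nothing about symmetric matrices. It would be interesting to determine the complexity of membership in $\Sy_n$.

\end{document}
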